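\documentclass[12pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mub}{\overline{\mu}}

\begin{document}
\title{A short proof of the Falconer--Kempton theorems on planar self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Falconer and Kempton showed that a strongly separated planar self-affine set defined by positive matrices has equal Hausdorff, box and affinity dimensions if its K\"aenm\"aki measure has absolutely continuous projections in Furstenberg-almost all directions. We deduce this, and the exact dimensionality of the measure, from an elementary maximal inequality, without using entropy, Lyapunov exponents or any ergodic theorem. We also give a short proof of their companion theorem on box dimension.
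\end{abstract}

\section{Introduction}

Let $A_1,\ldots,A_m$, where $m\geq 2$, be invertible $2\times2$ matrices of Euclidean norm less than $1$, let $d_1,\ldots,d_m\in\mathbb R^2$, and put $T_ix=A_ix+d_i$. The {\it self-affine set} defined by these maps is the unique non-empty compact set $E\subset\mathbb R^2$ with
\[
E=\bigcup_{i=1}^m T_i(E),
\]
see \cite{Hut}. The {\it strong separation condition} requires the sets $T_i(E)$ to be disjoint. The matrices determine a number $\dim_AE$, the {\it affinity dimension}, and Falconer \cite{Fal88} proved that the Hausdorff and box dimensions always satisfy
\begin{equation}\label{upper}
\dim_HE\leq\underline{\dim}_BE\leq\overline{\dim}_BE\leq\dim_AE .
\end{equation}
When the norms are less than $\frac12$ and $\dim_AE\leq2$ there is equality for almost all translations \cite{Fal88,Sol}. It can fail for particular ones, as the carpets of Bedford and McMullen \cite{Bed,McM} show.

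Falconer and Kempton \cite{FK} found conditions for equality in terms of projections. These involve the K\"aenm\"aki measure $\mu$ on $E$ and the associated Furstenberg measure $\mu_F$ on directions, which are recalled in Sections \ref{secpre} and \ref{secfur}. Throughout the paper we assume, as they did, that {\it every $A_i$ has strictly positive entries and the strong separation condition holds}. Our purpose is to give short proofs of their two main theorems.

\begin{theo}\label{HD}
If the projection of $\mu$ is absolutely continuous in $\mu_F$-almost every direction, then $\mu$ is exact dimensional, of dimension $\dim_AE$, and $\dim_HE=\dim_BE=\dim_AE$.
\end{theo}

\begin{theo}\label{Box}
If the directions in which $E$ projects to a set of positive length have positive $\mu_F$-measure, then $\dim_BE=\dim_AE$.
\end{theo}

The proof of Theorem \ref{HD} in \cite{FK} compares balls with strips from both sides, and applies the ergodic theorem to a skew product to obtain a set of good scales of density one. It then identifies the local dimension using the Shannon--McMillan--Breiman theorem, Lyapunov exponents and the equality of Lyapunov and affinity dimensions. The theorem also follows from the Ledrappier--Young formula \cite{Bar,BR,BK,Feng}, whose proofs use conditional measures on slices as well as ergodic theorems. For strongly irreducible matrices B\'ar\'any, Hochman and Rapaport \cite{BHR} showed that $\dim_HE=\dim_AE$ with no hypothesis on projections. That much deeper result relies on the Ledrappier--Young formula, as does the recent approach in \cite{CSWZ}.

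The proof here works with a single function, the Hardy--Littlewood maximal function $M$ of the projected measures. The hypothesis makes $M$ finite almost everywhere. One change of variables shows two things: a ball of radius $r$ has measure at most a constant times $r^{\dim_AE}M$, with $M$ evaluated after a suitable number of shifts, and each shift multiplies $M$ by at most a constant. By the second fact and a first passage argument, $M$ grows subexponentially along almost every orbit. The first fact then gives the dimension. All that we use about $\mu$ is its shift invariance and its Gibbs property, which are also the starting point in \cite{FK}.

In Section \ref{secext} we show that the same argument applies when the projections merely have full dimension, including the case $\dim_AE<1$.

Several ingredients have earlier sources. The idea of pulling a ball back to a strip in a Furstenberg direction is taken from \cite{FK}. So is the plan for Theorem \ref{Box}, which goes back to \cite{Fal92}. When $\dim_AE>1$ and the projections of $\mu$ have uniformly bounded densities, B\'ar\'any \cite{BarHM} obtains the stronger conclusion $\mu(B(x,r))\leq Cr^{\dim_AE}$. Subexponential growth statements like Lemma \ref{growth} are well known, compare \cite{Man,OB,Tan}, and we claim no novelty for that lemma. What appears to be new is that the maximal function satisfies its hypothesis, and that this is enough to prove the theorem.

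\section{Preliminaries}\label{secpre}

For a finite word $w=w_1\cdots w_n$ on $\{1,\ldots,m\}$, possibly empty, write $|w|=n$, $A_w=A_{w_1}\cdots A_{w_n}$, $T_w=T_{w_1}\circ\cdots\circ T_{w_n}$ and $E_w=T_w(E)$. Let $\alpha_1(w)\geq\alpha_2(w)>0$ be the singular values of $A_w$. With $\beta=\min_i\alpha_2(i)$ and $\gamma=\max_i\alpha_1(i)<1$, adding a letter at either end of $w$ multiplies $\alpha_2(w)$ by a factor in $[\beta,\gamma]$.

We rescale the plane so that the sets $T_i(E)$ are at distance greater than $1$ from each other. If $x\in E_w$ and $y\in E\setminus E_w$, then $x\in E_{ui}$ and $y\in E_{uj}$ for some initial segment $u$ of $w$ and some $i\neq j$, so $|x-y|>\alpha_2(u)\geq\alpha_2(w)$. Thus, for closed balls,
\begin{equation}\label{sep}
E\cap B(x,\alpha_2(w))\subset E_w\qquad(x\in E_w).
\end{equation}

Put $\phi^t(w)=\alpha_1(w)^t$ for $0<t\leq1$ and $\phi^t(w)=\alpha_1(w)\alpha_2(w)^{t-1}$ for $t\geq1$. The affinity dimension is
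\[
s=\dim_AE=\inf\Big\{t>0:\sum_w\phi^t(w)<\infty\Big\}.
\]
The $T_i$ map a small neighbourhood of $E$ onto disjoint subsets of itself, so $\sum_i|\det A_i|\leq1$, and hence $0<s\leq2$. Under the hypothesis of either theorem some projection of $E$ has positive length, and then $s\geq1$ by \eqref{upper}.

We write $X\asymp Y$ if $C^{-1}Y\leq X\leq CY$ for a constant $C$ depending only on the maps $T_i$; both sides may be infinite. Let $\Sigma=\{1,\ldots,m\}^{\mathbb N}$, with shift $\sigma$ and cylinders $[w]$, and let $a|_n=a_1\cdots a_n$. The bijection $\pi(a)=\lim_nT_{a|_n}(0)$ identifies $\Sigma$ with $E$ and $[w]$ with $E_w$. The {\it K\"aenm\"aki measure} $\mu$ is the equilibrium state of $\phi^s$. For strictly positive matrices it is a shift invariant probability measure with the Gibbs property
\begin{equation}\label{gibbs}
\mu[w]\asymp\phi^s(w),
\end{equation}
see \cite{Kae} and \cite[Theorem 3.5]{KR}. It is {\it exact dimensional}, of dimension $s$, if $\log\mu(B(x,r))/\log r\to s$ as $r\to0$ for $\mu$-almost all $x$. In that case $\dim_HE\geq s$, see \cite[Chapter 10]{FalT}.

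We record the usual consequences of positivity. Let $Q$ be the set of unit vectors with non-negative coordinates and put $\psi_i(v)=A_i^Tv/|A_i^Tv|$. The compact set $V=\bigcup_i\psi_i(Q)$ is mapped into itself by every $\psi_i$, and its vectors have both coordinates at least some $c>0$. Since $A_w^T$ has non-negative entries, $|A_w^Tv|\geq c|A_w^Tz|$ for all $v\in V$ and all unit vectors $z$. Therefore
\begin{equation}\label{cone}
|A_w^Tv|\asymp\alpha_1(w)\qquad(v\in V).
\end{equation}
Applying this to $A_{uw}^Tv=A_w^T(A_u^Tv)$ gives $\alpha_1(uw)\asymp\alpha_1(u)\alpha_1(w)$. As $\alpha_1\alpha_2=|\det|$ is multiplicative, \eqref{gibbs} yields
\begin{equation}\label{qb}
\mu[uw]\asymp\mu[u]\,\mu[w].
\end{equation}
Inequalities between finite measures pass from cylinders to Borel sets, so
\begin{equation}\label{scale}
\mu(T_w(F))\asymp\mu[w]\,\mu(F)\qquad\text{for all Borel sets }F\subset E.
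\end{equation}

\section{The Furstenberg measure and the maximal function}\label{secfur}

We describe a direction of projection by its unit normal $v$. The projection is then $x\mapsto v\cdot x$, and $\mu_v$ denotes the image of $\mu$. The action of $A_i^{-1}$ on directions, used in \cite{FK}, corresponds to the action of $\psi_i$ on normals.

Let $\mub$ be the shift invariant extension of $\mu$ to $\Sigma^\pm=\{1,\ldots,m\}^{\mathbb Z}$. For $a\in\Sigma^\pm$ we define $a|_n$, $\pi(a)$ and cylinders from the coordinates $a_1a_2\cdots$ as before. The remaining coordinates determine
\[
v(a)=\lim_{n\to\infty}\psi_{a_0}\psi_{a_{-1}}\cdots\psi_{a_{-n}}(v_0)\in V .
\]
The limit exists, is continuous in $a$ and does not depend on $v_0\in V$, because the $\psi_i$ contract Hilbert's projective metric \cite{Bir}. The {\it Furstenberg measure} $\mu_F$ is the distribution of $v(a)$ under $\mub$. Directly from the definitions, if $w=a|_n$ then
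\begin{equation}\label{shift}
\pi(a)=T_w(\pi(\sigma^na)),\qquad v(\sigma^na)=\frac{A_w^Tv(a)}{|A_w^Tv(a)|}.
\end{equation}
By \eqref{qb}, $\mub$ is comparable to the product of its marginals on the non-positive and the positive coordinates. Hence
\begin{equation}\label{product}
\text{the distribution of $(v(a),\pi(a))$ under $\mub$ is $\asymp\mu_F\times\mu$.}
\end{equation}

For $a\in\Sigma^\pm$ and $r>0$ define the strip $S(a,r)$ and the maximal function $M(a)\in[0,\infty]$ by
\[
S(a,r)=\{y\in E:|v(a)\cdot(y-\pi(a))|\leq r\},\qquad M(a)=\sup_{r>0}\frac{\mu(S(a,r))}{r}.
\]
Up to a factor of $2$, $M(a)$ is the Hardy--Littlewood maximal function of $\mu_{v(a)}$ at the point $v(a)\cdot\pi(a)$. It is a Borel function, since rational $r$ suffice in the supremum. The next lemma contains all the geometry that we need.

\begin{lemma}\label{zoom}
Suppose that $s\geq1$. For all $a\in\Sigma^\pm$ and $n\geq0$, with $w=a|_n$,
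\[
\sup_{r>0}\frac{\mu(E_w\cap S(a,r))}{r}\asymp\alpha_2(w)^{s-1}M(\sigma^na).
\]
\end{lemma}

\begin{proof}
Let $b=\sigma^na$ and $h=|A_w^Tv(a)|$. By \eqref{shift}, for $y\in E$,
\[
v(a)\cdot(T_wy-\pi(a))=v(a)\cdot A_w(y-\pi(b))=h\,v(b)\cdot(y-\pi(b)).
\]
Thus $E_w\cap S(a,r)=T_w(S(b,r/h))$, and \eqref{scale} gives
\begin{equation}\label{change}
\mu(E_w\cap S(a,r))\asymp\mu[w]\,\mu(S(b,r/h)).
\end{equation}
Divide by $r$ and take the supremum. The right-hand side becomes $\mu[w]h^{-1}M(b)$, and $\mu[w]h^{-1}\asymp\alpha_2(w)^{s-1}$ by \eqref{gibbs} and \eqref{cone}.
\end{proof}

\begin{cor}\label{two}
Suppose that $s\geq1$. There is a constant $C$ such that for all $a\in\Sigma^\pm$ and $n\geq0$, with $r_n=\alpha_2(a|_n)$,
\begin{align}
M(\sigma a)&\leq C\,M(a),\label{step}\\
\mu(B(\pi(a),r_n))&\leq C\,r_n^s\,M(\sigma^na).\label{ball}
\end{align}
\end{cor}

\begin{proof}
For \eqref{step} take $n=1$ in Lemma \ref{zoom}, where the left-hand side is at most $M(a)$. For \eqref{ball} take $r=r_n$, and note that $E\cap B(\pi(a),r_n)\subset E_{a|_n}\cap S(a,r_n)$ by \eqref{sep}.
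\end{proof}

\section{Main proofs}

\subsection{Proof of Theorem \ref{HD}}

A sequence which rises only by bounded factors must be close to an exponential at the moment it first overtakes it. This gives the following estimate, in which no integrability is assumed.

\begin{lemma}\label{growth}
Let $f:\Sigma^\pm\to[0,\infty]$ be a Borel function with $f\circ\sigma\leq\rho^qf$, where $\rho>1$ and $q$ is a positive integer. Then for all $\lambda>0$
\[
\mub\{a:f(\sigma^na)>\lambda\rho^n\text{ for some }n\geq0\}\leq(q+1)\,\mub\{f>\lambda\}.
\]
\end{lemma}

\begin{proof}
Take the least $n$ with $f(\sigma^na)>\lambda\rho^n$. If $n\geq1$ then $f(\sigma^{n-1}a)\leq\lambda\rho^{n-1}$, so $f(\sigma^na)$ lies in $I_n=(\lambda\rho^n,\lambda\rho^{n+q}]$. By the invariance of $\mub$, the measure in question is therefore at most
\[
\mub\{f>\lambda\}+\sum_{n\geq1}\mub\{f\in I_n\}.
\]
The intervals $I_n$ lie in $(\lambda,\infty)$ and no point belongs to more than $q$ of them.
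\end{proof}

We apply this to $M$. The resulting maximal inequality needs no hypothesis on the projections.

\begin{prop}\label{maximal}
Suppose that $s\geq1$ and let $0<t<s$. There is a constant $C_t$ such that for all $\lambda>0$
\[
\mu\big\{x:\mu(B(x,r))>C_t\lambda r^t\text{ for some }0<r\leq1\big\}\leq C_t\,\mub\{M>\lambda\}.
\]
\end{prop}

\begin{proof}
Let $\rho=\gamma^{t-s}>1$ and choose a positive integer $q$ with $\rho^q\geq C$, where $C$ is as in Corollary \ref{two}. By \eqref{step} and Lemma \ref{growth}, outside a set of $a$ of measure at most $(q+1)\mub\{M>\lambda\}$ we have
\[
M(\sigma^na)\leq\lambda\gamma^{n(t-s)}\leq\lambda r_n^{t-s}\qquad\text{for all }n\geq0,
\]
since $r_n\leq\gamma^n$. For such $a$ and $0<r\leq1$, choose $n$ with $r_{n+1}<r\leq r_n$. Then $r_n\leq r/\beta$, and \eqref{ball} gives
\[
\mu(B(\pi(a),r))\leq C\lambda r_n^t\leq C\beta^{-t}\lambda r^t .
\]
As $\pi$ maps $\mub$ to $\mu$, we may take $C_t=\max\{C\beta^{-t},q+1\}$.
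\end{proof}

\begin{proof}[Proof of Theorem \ref{HD}]
If $\mu_v$ is absolutely continuous, Lebesgue's differentiation theorem shows that $\sup_{r>0}\mu_v[u-r,u+r]/r$ is finite for Lebesgue-almost all $u$, and so for $\mu_v$-almost all $u$. By the hypothesis and \eqref{product}, $M$ is finite $\mub$-almost everywhere. Letting $\lambda\to\infty$ in Proposition \ref{maximal}, and then $t\to s$ along a sequence, gives
\[
\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\geq s\qquad\text{for $\mu$-almost all }x.
\]

The matching upper bound is the standard one. Let $s<t'<t$. By \eqref{upper}, $E$ can be partitioned into $O(2^{kt'})$ Borel sets of diameter at most $2^{-k}$. A point $x\in E$ with $\mu(B(x,2^{-k}))<2^{-kt}$ lies in one of these sets of measure less than $2^{-kt}$, so such points have total measure $O(2^{-k(t-t')})$. By the Borel--Cantelli lemma, the upper limit of $\log\mu(B(x,r))/\log r$ is at most $t$ almost everywhere.

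Hence $\mu$ is exact dimensional, of dimension $s$. It follows that $\dim_HE\geq s$, and there is equality throughout \eqref{upper}.
\end{proof}

\subsection{Proof of Theorem \ref{Box}}

Let $N(r)$ be the least number of sets of diameter at most $r$ that cover $E$. For $v\in\mathbb R^2$ let $\ell(v)$ be the Lebesgue measure of $\{v\cdot x:x\in E\}$. The function $\ell$ is upper semicontinuous and homogeneous of degree one, and $\{v\cdot x:x\in E_w\}$ has Lebesgue measure $\ell(A_w^Tv)$. In view of \eqref{upper}, Theorem \ref{Box} follows at once from the next estimate.

\begin{prop}
Suppose that $s\geq1$. There is a constant $c>0$ such that
\[
N(r)\geq c\,r^{-s}\int\ell\,d\mu_F\qquad(0<r\leq1).
\]
\end{prop}

\begin{proof}
Let $W$ be the finite set of all words with $r\leq\alpha_2(w)<r/\beta$. Choose an integer $k$ with $\gamma^k\leq\beta$. Then an infinite word has at most $k$ initial segments in $W$.

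Cover $E$ by $N(r)$ subsets of diameter at most $r$. If one of them meets $E_w$, where $w\in W$, then it lies in $E_w$ by \eqref{sep}. So each of them meets at most $k$ such sets $E_w$. Projecting, for every unit vector $v$,
\begin{equation}\label{count}
\sum_{w\in W}\ell(A_w^Tv)\leq k\,rN(r).
\end{equation}

On the other hand, given $a\in\Sigma^\pm$, the last $n\geq0$ with $\alpha_2(a_{1-n}\cdots a_0)\geq r$ gives a word $a_{1-n}\cdots a_0$ in $W$. Thus the sets $\sigma^{|w|}[w]$ with $w\in W$ cover $\Sigma^\pm$. Using the invariance of $\mub$, then \eqref{shift}, \eqref{cone} and \eqref{product}, and finally \eqref{gibbs},
\begin{align*}
\int\ell\,d\mu_F
&\leq\sum_{w\in W}\int_{[w]}\ell(v(\sigma^{|w|}a))\,d\mub(a)\\
&\asymp\sum_{w\in W}\frac{\mu[w]}{\alpha_1(w)}\int\ell(A_w^Tv)\,d\mu_F(v)
\ \asymp\ r^{s-1}\int\sum_{w\in W}\ell(A_w^Tv)\,d\mu_F(v).
\end{align*}
By \eqref{count} the last expression is at most $k\,r^sN(r)$.
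\end{proof}

\section{Projections of full dimension}\label{secext}

Changing the exponent in the maximal function weakens the hypothesis of Theorem \ref{HD} and removes the restriction $s\geq1$. The following statement was previously obtained from the Ledrappier--Young formula for Gibbs measures \cite{BR}.

\begin{theo}
Let $\tau=\min\{1,s\}$. Suppose that for $\mu_F$-almost all $v$,
\[
\liminf_{r\to0}\frac{\log\mu_v[u-r,u+r]}{\log r}\geq\tau\qquad\text{for $\mu_v$-almost all }u.
\]
Then $\mu$ is exact dimensional, of dimension $s$, and $\dim_HE=\dim_BE=s$.
\end{theo}

\begin{proof}
Fix $0<p<\tau$ and put $M_p(a)=\sup_{r>0}\mu(S(a,r))/r^p$. This is finite $\mub$-almost everywhere, by the hypothesis and \eqref{product}. The derivation of \eqref{change} is valid for all $s$. Dividing \eqref{change} by $r^p$, and using $\mu[w]\asymp\alpha_1(w)^\tau\alpha_2(w)^{s-\tau}$, gives
\[
\sup_{r>0}\frac{\mu(E_w\cap S(a,r))}{r^p}\asymp\alpha_1(w)^{\tau-p}\alpha_2(w)^{s-\tau}M_p(\sigma^na)\qquad(w=a|_n).
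\]
Since $\alpha_1(w)^{\tau-p}\leq1$, we obtain as in Corollary \ref{two}
\[
M_p(\sigma a)\leq C\,M_p(a),\qquad\mu(B(\pi(a),r_n))\leq C\,r_n^{s-\tau+p}M_p(\sigma^na).
\]
These are the only properties of $M$ used for Proposition \ref{maximal}, which therefore holds with $M_p$ and $s-\tau+p$ in place of $M$ and $s$. So the lower local dimension of $\mu$ is at least $s-\tau+p$ almost everywhere. Let $p\to\tau$ along a sequence. The upper bound in the proof of Theorem \ref{HD} applies unchanged.
\end{proof}

\end{document}
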